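# A Kummer-theoretic proof of Deligne's theorem on the motivic Galois group of a 1-motive

Claude

*Autonomous unpublished manuscript*

Introduction
1. Reminders on 1-motives and their motivic Galois group
2. Points and Kummer maps
3. Study of $\mathrm{Gr}^W_*\,\mathfrak u$
4. Proof of the main theorem

Bibliography

## Introduction

Let $M=[u:X\to G]$ be a 1-motive over a field $k$ of characteristic zero, where $G$ is an extension of an abelian variety $A$ by a torus $Y(1)$. Let $M^*=[u^*:Y^\vee\to G^*]$ be its Cartier dual. The system of realizations of $M$ generates a tannakian category, whose fundamental group is the motivic Galois group $\mathcal G_{\rm mot}(M)$. A theorem of Deligne, published by Bertolin [B03, 0.1], describes the Lie algebra
$$\mathfrak u=W_{-1}\,\mathrm{Lie}\,\mathcal G_{\rm mot}(M)$$
of its unipotent radical. We give a short proof of this theorem.

The 1-motives with the same graded pieces as $M$ are parametrized by a torsor $\mathcal Q$ under the torus $E_{-2}=X^\vee\otimes Y(1)$, lying over the abelian variety $E_{-1}=(X^\vee\otimes A)\times(Y\otimes A^*)$. So $M$ is a point $\tilde b$ of $\mathcal Q$ above a point $b$ of $E_{-1}$. The commutator of endomorphisms gives a bracket $E_{-1}\otimes E_{-1}\to E_{-2}$. Up to isogeny, one defines (see 3.3):

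- $B\subset E_{-1}$, the abelian subvariety generated by $b$;
- $Z_1(1)\subset E_{-2}$, the subtorus $[B,B]$;
- $Z(1)\subset E_{-2}$, the subtorus generated by $Z_1(1)$ and $\pi(\tilde b)$, where $\pi$ is the canonical trivialization of $\mathcal Q|_B$ modulo $Z_1(1)$.

The idea is to use Kummer theory only for extensions of one semisimple object by another, where it amounts to complete reducibility. Applied to $b$, it gives $\mathrm{Gr}^W_{-1}\mathfrak u=B$. The difficulty lies in weight $-2$. There we observe that *$\pi(\tilde b)^2$ is the image of the point $(u,u^*)$ under a homomorphism of algebraic groups*. Its Kummer map is therefore known by functoriality, and the argument used for $b$ gives $W_{-2}\mathfrak u=Z(1)$. A third application, to the coadjoint representation, gives the extension class.

**0.1. Main theorem.** *The graded Lie algebra $\mathrm{Gr}^W_*\mathfrak u$ is the subalgebra $(B,Z(1),[\,,\,])$ of $E_{-1}+E_{-2}$. The motive $\mathfrak u$ is the semi-abelian variety*
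$$0\longrightarrow Z(1)\longrightarrow U\longrightarrow B\longrightarrow 0$$
*defined by the adjoint action of $(B,Z(1),[\,,\,])$ on $B+Z(1)$. Explicitly, the Cartier dual of $U$ is the 1-motive $[Z^\vee\to B^*]$ obtained by evaluating the dual action $B\otimes Z^\vee\to B^*$ at $b$.*

**0.2. Corollary.** *Since the motive $B$ has rank $2\dim B$,*
$$\dim\mathcal G_{\rm mot}(M)=2\dim B+\dim Z(1)+\dim\mathcal G_{\rm mot}(\mathrm{Gr}^W_*M).$$

The proof in [B03] goes through $\Sigma$-torsors, a description of $\langle M\rangle^\otimes$ by Lie modules, and [D90, 8.17]. The closest later work is Jossen's [Jo14]. He realizes $W_{-1}\underline{\mathrm{End}}(M)$ as a semi-abelian variety with a marked point, and compares the subgroup generated by this point with the Mumford–Tate group and with the image of Galois. In an appendix to that paper, Deligne characterizes $\mathfrak u$ by an extension class, in any tannakian category with weights (see also [EM23]). To reach 0.1 by that route one must prove this characterization, identify the class with the marked point, and compute the toric part of the subgroup it generates. We borrow from it the idea of using $u$ and $u^*$ together, and replace these three steps by Proposition 3.4.

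The Kummer lemmas of section 2 are classical: see Ribet [R79] for the Galois version, and Bertrand [Be01] and Hardouin [H11] for the tannakian one. Eskandari [E24] determines $\mathrm{Gr}^W_{-1}\mathfrak u$ and $[\mathfrak u,\mathfrak u]$ for general blended extensions. He describes the remaining quotient through an Ext group of $\langle M\rangle^\otimes$, rather than through an explicit point. The trivialization we use is the one behind the deficient points of Jacquinot and Ribet [JR87]; see also [Be13] and [BE20, §3].

Section 1 lists the standard facts we need, and section 2 proves the Kummer lemmas. The graded pieces of $\mathfrak u$ are computed in section 3, and the extension in section 4. No result of [B03] is used.

The category of systems of realizations requires complex embeddings, so we fix $\bar k\subset\mathbb C$. Over a larger field one takes a model of $M$ over a finitely generated subfield; the constructions of $B$, $Z(1)$ and $U$ commute with extension of the field.

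## 1. Reminders on 1-motives and their motivic Galois group

**1.1.** Let $\mathcal P$ be the Poincaré biextension of $(A,A^*)$. By [D74, 10.2.11–10.2.14], $M$ is given by homomorphisms $v:X\to A$ and $v^*:Y^\vee\to A^*$, together with a biadditive section $\psi$ of $(v\times v^*)^*\mathcal P$. A point of $G$ above $a\in A$ is an additive family $(p_\eta\in\mathcal P_{a,v^*\eta})_{\eta\in Y^\vee}$, and $u(\xi)=\psi(\xi,\cdot)$. Exchanging the two variables gives $G^*$ and $u^*(\eta)=\psi(\cdot,\eta)$.

**1.2.** Let $T$ be the realization functor from 1-motives to the tannakian category of systems of realizations over $k$ ([D74, 10.1], [J90, I.2]). Elements of an object are always taken in its rational Betti realization. Morphisms are strict for the weight filtration. Put $V=T(M)$ and $V^*=T(M^*)$.

We use the following facts from [D74, 10.2]. A biextension of two 1-motives $(M_1,M_2)$ by $\mathbb G_m$ defines a pairing $T(M_1)\otimes T(M_2)\to\mathbb Q(1)$. This pairing is additive in the biextension and compatible with pull-back. It changes sign when the two factors are exchanged (10.2.4).

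Cartier duality gives in this way a perfect pairing $\langle\,,\rangle:V\otimes V^*\to\mathbb Q(1)$. It induces the pairing of $\mathcal P$ on $T(A)\otimes T(A^*)$, and evaluation of characters, up to sign, on the outer graded pieces. We fix the common sign of all pairings by the first formula below. The second follows by exchanging the factors:
$$\langle m,\eta\rangle=\eta(m),\qquad\langle\xi,w\rangle=-\xi(w)\tag{1.2.1}$$
for $m\in W_{-2}V$, $\eta\in Y^\vee$, $\xi\in X$ and $w\in W_{-2}V^*$.

For a semi-abelian variety $J$ and a point $s\in J(k)$, let $K(s)$ be the realization of $[\mathbb Z\to J]$, $1\mapsto s$. It is an extension of $\mathbb Q(0)$ by $T(J)$.

**1.3. Lemma.** *Let $C$ be an abelian variety or a torus over $k$.*

*(1) The subobjects of $T(C)$ are the $T(C')$, for $C'$ a connected $k$-subgroup of $C$.*

*(2) For $c\in C(k)$, the extension $K(c)$ splits if and only if $c$ is torsion.*

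PROOF: (1) A Hodge substructure of $H_1(C(\mathbb C),\mathbb Q)$ is the homology of a connected algebraic subgroup $C'\subset C_{\mathbb C}$. If it comes from a subobject, the $\ell$-power torsion of $C'$ is a Galois-stable subset of $C(\bar k)$. This subset is Zariski dense in $C'$, so $C'$ is defined over $k$.

(2) The lattice of $K(c)$ consists of the pairs $(n,l)\in\mathbb Z\times\mathrm{Lie}\,C_{\mathbb C}$ with $\exp l=nc$. Such a pair lies in $F^0$ exactly when $l=0$. A splitting provides a pair in $F^0$ with $n\ne0$, so $nc=0$. Conversely, if $c$ is torsion, the 1-motive splits up to isogeny. ∎

By (1) and the reducibility theorems of Poincaré and Maschke, abelian varieties and tori have semisimple realizations. So do lattices, which are twists of tori.

**1.4.** Through the Betti fibre functor, $\mathcal G_{\rm mot}(M)$ is an algebraic subgroup of $\mathrm{GL}(V)$ whose representations form the category $\langle M\rangle^\otimes$. The object $\mathrm{Lie}\,\mathcal G_{\rm mot}(M)\subset\underline{\mathrm{End}}(V)$ is its adjoint representation [D90, §8].

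The kernel of the action on $\mathrm{Gr}^W_*V$ is unipotent. The quotient is $\mathcal G_{\rm mot}(\mathrm{Gr}^W_*M)$, which is reductive because $\mathrm{Gr}^W_*V$ is semisimple. Hence this kernel is the unipotent radical, and its Lie algebra is $\mathfrak u\subset W_{-1}\underline{\mathrm{End}}(V)$.

To have $V^*$ at our disposal, we work in the category $\mathcal C=\langle V\oplus\mathbb Q(1)\rangle^\otimes$. Its group is an extension of $\mathcal G_{\rm mot}(M)$ by a subgroup of $\mathbb G_m$, so it has the same unipotent radical. Since we are in characteristic zero,
$$\textit{an object of }\mathcal C\textit{ is semisimple if and only if }\mathfrak u\textit{ kills it.}\tag{1.4.1}$$

## 2. Points and Kummer maps

**2.1.** Let $0\to K'\to K\to K''\to0$ be an extension in $\mathcal C$, with $K'$ and $K''$ semisimple. By (1.4.1), the action of $\mathfrak u$ on $K$ is given by a morphism of $\mathcal C$, the *Kummer map*
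$$\kappa_K:\mathfrak u\longrightarrow\underline{\mathrm{Hom}}(K'',K').$$

**2.2. Lemma.** *Two extensions of $K''$ by $K'$ in $\mathcal C$ with the same Kummer map are isomorphic.*

PROOF: Their Baer difference is killed by $\mathfrak u$, so it splits by (1.4.1). ∎

**2.3.** Call a point $s\in J(k)$ of a semi-abelian variety *admissible* if $K(s)$ lies in $\mathcal C$. For such a point, and for $x\in\mathfrak u$ killing $T(J)$, put
$$\kappa_s(x)=x\cdot e\in T(J),$$
where $e\in K(s)$ is any lift of $1$. If $J$ is an abelian variety or a torus, this is the Kummer map of $K(s)$, defined on all of $\mathfrak u$. For any $J$ it is defined on $W_{-2}\mathfrak u$, for reasons of weight. We have three formal rules.

(a) *Products.* We have $K(s,s')\subset K(s)\oplus K(s')$. So a pair of admissible points is admissible, and $\kappa_{(s,s')}=(\kappa_s,\kappa_{s'})$.

(b) *Homomorphisms.* A homomorphism $f:J\to J'$ induces a morphism $K(s)\to K(f(s))$, which is injective or surjective if $f$ is. So admissibility passes to semi-abelian subvarieties containing the point, and to quotients. Moreover $\kappa_{f(s)}=T(f)\circ\kappa_s$.

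(c) *1-motives as points.* Let $N=[w:L\to J]$ be a 1-motive with $T(N)$ in $\mathcal C$, and view $w$ as a point of $\underline{\mathrm{Hom}}(L,J)$. Then $K(w)$ is the inverse image of $\mathbb Q\cdot\mathrm{id}_L$ in $\underline{\mathrm{Hom}}(L,T(N))$, and $e$ is a linear section of $T(N)\to L_{\mathbb Q}$. So $w$ is admissible, and $\kappa_w(x)$ is the map $L\to T(J)$ induced by the action of $x$ on $T(N)$.

The *subgroup generated* by a point $c$ will mean the identity component $\mathrm{gen}(c)$ of the Zariski closure of $\mathbb Zc$.

**2.4. Lemma.** *If $c$ is an admissible point of an abelian variety or torus $C$, then $\kappa_c(\mathfrak u)=T(\mathrm{gen}(c))$.*

PROOF: Let $C'\subset C$ be a connected $k$-subgroup and $c'$ the image of $c$ in $C/C'$. By rule (b), 2.2 and 1.3 (2),
$$\kappa_c(\mathfrak u)\subset T(C')\iff\kappa_{c'}=0\iff c'\text{ is torsion}\iff\mathrm{gen}(c)\subset C'.$$
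By 1.3 (1), $\kappa_c(\mathfrak u)$ is itself of the form $T(C')$, and the lemma follows. ∎

## 3. Study of $\mathrm{Gr}^W_*\,\mathfrak u$

Paragraphs 3.1–3.3 define the objects that appear in the statement, following [B03, §3].

**3.1.** Write
$$E_{-1}=\underline{\mathrm{Hom}}(X,A)\times\underline{\mathrm{Hom}}(Y^\vee,A^*),\qquad E_{-2}=\underline{\mathrm{Hom}}(X\otimes Y^\vee,\mathbb G_m).$$
For $x\in W_{-1}\underline{\mathrm{End}}(V)$, define $x^*\in\underline{\mathrm{End}}(V^*)$ by $\langle xm,w\rangle=-\langle m,x^*w\rangle$. If $x\in\mathfrak u$, then $x^*$ is its action on $V^*$.

Let $x_1:X\to T(A)$ and $x_2:Y^\vee\to T(A^*)$ be the maps induced by $x$ and $x^*$. Then $x\mapsto\bar x=(x_1,x_2)$ identifies $\mathrm{Gr}^W_{-1}\underline{\mathrm{End}}(V)$ with $T(E_{-1})$.

Both $W_{-2}\underline{\mathrm{End}}(V)$ and $W_{-2}\underline{\mathrm{End}}(V^*)$ are canonically $T(E_{-2})$. For $z$ in the former, (1.2.1) gives $\eta(z\xi)=\xi(z^*\eta)$, that is,
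$$z^*=z\quad\text{in }T(E_{-2}).\tag{3.1.1}$$
For $x,y\in W_{-1}\underline{\mathrm{End}}(V)$ we have $\eta(xy\xi)=-\langle y_1\xi,x_2\eta\rangle$. So $[x,y]\in T(E_{-2})$ depends only on $\bar x$ and $\bar y$, and
$$(\xi\otimes\eta)([x,y])=\langle x_1\xi,y_2\eta\rangle-\langle y_1\xi,x_2\eta\rangle.\tag{3.1.2}$$

**3.2.** For $a=(a_1,a_2)\in E_{-1}$, let $\mathcal Q_{a_1,a_2}$ be the $E_{-2}$-torsor of biadditive sections of $(a_1\times a_2)^*\mathcal P$. In bases of $X$ and $Y^\vee$, it is $\prod_{i,j}\mathcal P_{a_1\xi_i,\,a_2\eta_j}$. Thus $\mathcal Q$ is a biextension of the two factors of $E_{-1}$ by $E_{-2}$. As a torsor over $E_{-1}$, it is the $d^*\mathcal B$ of [B03, 3.2].

Put $b=(b_1,b_2)=(v,v^*)$ and $\tilde b=\psi\in\mathcal Q_{b_1,b_2}$. By 1.1, the two groups of the biextension that pass through $\tilde b$ are
$$\mathcal Q_{\,\cdot\,,b_2}=\underline{\mathrm{Hom}}(X,G),\qquad\mathcal Q_{b_1,\,\cdot}=\underline{\mathrm{Hom}}(Y^\vee,G^*).\tag{3.2.1}$$
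The point $\tilde b$ is $u$ in the first and $u^*$ in the second.

**3.3.** Let $B=\mathrm{gen}(b)$. Replacing $(v,v^*,\psi)$ by $(nv,nv^*,\psi(n\,\cdot,n\,\cdot))$ changes $M$ by isogenies and $b$ into $nb$. As in [B03] we work up to isogeny, so we may assume $b\in B(k)$.

Let $Z_1(1)\subset E_{-2}$ be the subtorus with realization $[T(B),T(B)]$, and put $D=E_{-2}/Z_1(1)$. Define a biextension $\mathcal S$ of $(B,B)$ by $E_{-2}$ as the contracted product
$$\mathcal S_{a,a'}=\mathcal Q_{a_1,a'_2}\wedge\mathcal Q_{a'_1,a_2}.$$

Let $\chi\in X\otimes Y^\vee$ be a character of $E_{-2}$. By the universal property of the dual abelian variety, $\chi_*\mathcal S$ is the pull-back of the Poincaré biextension of $(B,B^*)$ by $1\times\phi_\chi$, for a unique homomorphism $\phi_\chi:B\to B^*$ over $\bar k$. The map $\chi\mapsto\phi_\chi$ is additive and Galois-equivariant. By 1.2, the pairing of $(\xi\otimes\eta)_*\mathcal S$ is the right-hand side of (3.1.2). Hence
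$$\chi([x,y])=\langle x,T(\phi_\chi)y\rangle\qquad(x,y\in T(B)).\tag{3.3.1}$$

In particular $\phi_\chi=0$ for every character $\chi$ of $D$, so the push-out of $\mathcal S$ to $D$ is a trivial biextension. Its trivialization is unique because $B$ is proper and connected, and is therefore defined over $k$. We regard it as a morphism
$$\tau:\mathcal S\longrightarrow D$$
which is $E_{-2}$-equivariant and is a homomorphism for each partial group law. Put
$$t=\tau(\tilde b\wedge\tilde b)\in D(k),$$
and let $Z(1)\subset E_{-2}$ be the inverse image of $\mathrm{gen}(t)$.

This is the torus of [B03, 3.7]. Indeed, $\mathcal S$ restricts on the diagonal to the square of $\mathcal Q|_B$, and there $\tau$ is the square of the canonical trivialization $\pi$ (which is defined after inverting 2). Thus $t=\pi(\tilde b)^2$.

**3.4. Proposition.** *The points $b$ and $t$ are admissible, and*

*(1) $\kappa_b(x)=\bar x$ for $x\in\mathfrak u$;*

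*(2) $\kappa_t(z)=2z\bmod T(Z_1(1))$ for $z\in W_{-2}\mathfrak u$.*

PROOF: For (1), apply rule (c) to the quotients $[v:X\to A]$ of $M$ and $[v^*:Y^\vee\to A^*]$ of $M^*$, and then rule (a).

For (2), let $H$ be the inverse image of $B$ in $\underline{\mathrm{Hom}}(X,G)\times\underline{\mathrm{Hom}}(Y^\vee,G^*)$. It is an extension of $B$ by $E_{-2}\times E_{-2}$, and it contains $(u,u^*)$. By the rules of 2.3, this point of $H$ is admissible, and (3.1.1) gives
$$\kappa_{(u,u^*)}(z)=(z,z^*)=(z,z)\in T(E_{-2}\times E_{-2}).$$

By (3.2.1), a point of $H$ above $a\in B$ is a pair $(p,q)\in\mathcal Q_{a_1,b_2}\times\mathcal Q_{b_1,a_2}$. The map $(p,q)\mapsto p\wedge q$ is a homomorphism $H\to\mathcal S_{\,\cdot\,,b}$, by the definition of the group law on a contracted product. Therefore
$$\theta:H\longrightarrow D,\qquad\theta(p,q)=\tau(p\wedge q),$$
is a homomorphism, and $\theta(u,u^*)=t$.

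On $E_{-2}\times E_{-2}$, the map $\theta$ is multiplication followed by the projection to $D$. In particular it is surjective. By rule (b), $t$ is admissible and $\kappa_t(z)=T(\theta)(z,z)$, which is the class of $2z$. ∎

**3.5. Corollary.** *We have $\mathrm{Gr}^W_{-1}\mathfrak u=T(B)$ and $W_{-2}\mathfrak u=T(Z(1))$.*

PROOF: By 3.4 (1) and 2.4,
$$\mathrm{Gr}^W_{-1}\mathfrak u=\kappa_b(\mathfrak u)=T(B).$$
It follows that $T(Z_1(1))=[\mathfrak u,\mathfrak u]\subset W_{-2}\mathfrak u$.

The morphism $\kappa_t$ is strict and its target is pure of weight $-2$, so $\kappa_t(W_{-2}\mathfrak u)=\kappa_t(\mathfrak u)$. By 3.4 (2) and 2.4,
$$W_{-2}\mathfrak u\,/\,T(Z_1(1))=\kappa_t(\mathfrak u)=T(\mathrm{gen}(t)).$$
This is the second assertion. ∎

## 4. Proof of the main theorem

**4.1.** The homomorphism $\phi_\chi$ vanishes when $\chi$ is trivial on $Z_1(1)$, so it depends only on the restriction of $\chi$ to $Z(1)$. We obtain a $k$-homomorphism
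$$\phi:Z^\vee\otimes B\to B^*,\qquad\chi\otimes a\mapsto\phi_\chi(a).$$
Identify $T(B^*)$ with $\underline{\mathrm{Hom}}(T(B),\mathbb Q(1))$ by $w\mapsto\langle\,\cdot\,,w\rangle$. Then (3.3.1) reads
$$T(\phi_\chi)(x)=-\chi\circ\mathrm{ad}(x)\qquad(x\in T(B)).\tag{4.1.1}$$
So $\phi$ is the dual of the adjoint action of $B$ on $B+Z(1)$. The semi-abelian variety $U$ *defined by the adjoint action* (cf. [B03, 4.5]) is the extension of $B$ by $Z(1)$ with Cartier dual
$$U^*=[Z^\vee\to B^*],\qquad\chi\mapsto\phi_\chi(b).$$

**4.2.** PROOF of the main theorem: The assertion on $\mathrm{Gr}^W_*\mathfrak u$ is 3.5. It shows that $\underline{\mathrm{Hom}}(\mathfrak u,\mathbb Q(1))$ is an extension of $Z^\vee_{\mathbb Q}$ by $T(B^*)$. An element $x\in\mathfrak u$ acts on it by the coadjoint action, so its Kummer map is
$$x\longmapsto\big(\chi\mapsto-\chi\circ\mathrm{ad}(\bar x)\big).$$

The object $T(U^*)$ is a second extension of $Z^\vee_{\mathbb Q}$ by $T(B^*)$. By construction it is the push-out of $Z^\vee\otimes K(b)$ along $T(\phi)$, where $b$ is viewed as a point of $B$. It therefore lies in $\mathcal C$, and by 3.4 (1) its Kummer map is
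$$x\longmapsto\big(\chi\mapsto T(\phi_\chi)(\bar x)\big).$$

The two maps agree by (4.1.1), so the two extensions are isomorphic by 2.2. Cartier duality now gives $\mathfrak u\cong T(U)$, as extensions of $T(B)$ by $T(Z(1))$. ∎

Corollary 0.2 follows from the theorem and 1.4.

**4.3. Remark.** For $k=\mathbb C$, the proof is valid without change in the category of rational mixed Hodge structures. It then shows that the Lie algebra of the unipotent radical of the Mumford–Tate group of $M$ is the Hodge realization of the same variety $U$ (compare [Jo14, Theorem 2]).
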